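\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[The weighted one-level density]{A short computation of the weighted
one-level density of the zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Bettin and Fazzari on the one-level
density of the zeros of $\zeta$ with weight $|\zeta(\frac12+it)|^{2k}$, for
arbitrary compact Fourier support when $k=1$ and for support in
$(-\frac12,\frac12)$ when $k=2$. The case $k=1$ reduces to one stationary phase
integral. For $k=2$ we use no shifted moments, no quadratic divisor theorem and
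no computer algebra. We also restore a sum over zeros that is missing from their
refined formula for $k=1$, and show that the formula without this sum is
equivalent to the Riemann hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

On the scale of their mean spacing, the zeros of the Riemann zeta-function are
believed to behave like eigenvalues of random unitary matrices. One way to test
this is to look at the zeros near points where $\zeta$ is large. Put $L:=\log T$
and
\[
N_f(t):=\sum_{\rho=\frac12+i\gamma}f\Big(\frac{L}{2\pi}(\gamma-t)\Big),\qquad
\mathcal N_k(T):=\int_\R N_f(t)|\zeta(\tfrac12+it)|^{2k}\phi\Big(\frac tT\Big)dt .
\]
Here $\rho$ runs over the non-trivial zeros with multiplicity, and the Riemann
hypothesis (RH) is not assumed. Throughout, $f$ is even with
$\hat f\in\mathcal C_c^\infty(\R)$, and $\phi\in\mathcal C_c^\infty(\R_{>0})$.
By linearity we may take both to be real. We write $e(x):=e^{2\pi ix}$,
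$\hat f(\tau):=\int f(x)e(-x\tau)\,dx$ and
$\tilde\phi(s):=\int_0^\infty\phi(u)u^{s-1}du$.

The unweighted case $k=0$ was treated by Hughes and Rudnick~\cite{HR}. For
$k\geq1$, the smoothed form of a conjecture of Fazzari~\cite{Faz} predicts that
\begin{equation}\label{conj}
\frac{\mathcal N_k(T)}{c_kTL^{k^2}}=\tilde\phi(1)\int_\R f(x)W_U^k(x)\,dx+O(L^{-1}).
\end{equation}
For $k=1,2$ the constants are $c_1=1$ and $c_2=1/(2\pi^2)$, and the kernels are
\begin{align*}
W_U^1(x)&=1-\frac{\sin^2(\pi x)}{(\pi x)^2},\\
W_U^2(x)&=1-\frac{2+\cos(2\pi x)}{(\pi x)^2}+\frac{3\sin(2\pi x)}{(\pi x)^3}
+\frac{3(\cos(2\pi x)-1)}{2(\pi x)^4}.
\end{align*}

The kernel $W_U^1$ already appears, under RH, in Gonek's mean value over
zeros~\cite{Gon}. Bettin and Fazzari~\cite[Theorem~1.2]{BF} proved~\eqref{conj}
unconditionally for $k=1$, and for $k=2$ when
$\supp\hat f\subset(-\frac12,\frac12)$. (All references to~\cite{BF} are to the
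arXiv version.) More recently, Sugiyama and Suriajaya~\cite{SS} treated $k=1$
with a sharp cut-off in $t$ and $\supp\hat f\subset(-\frac14,\frac14)$. We know
of no other proof that covers the ranges of~\cite{BF}.

For $k=1$, Bettin and Fazzari also give lower order terms. With $\gamma_0$
denoting Euler's constant, these involve
\begin{align*}
\psi(T)&:=\frac1T\int_\R\log\frac t{2\pi}\Big(\log\frac t{2\pi}+2\gamma_0\Big)
\phi\Big(\frac tT\Big)dt,\\
\mathcal G(y,T)&:=2\tilde\phi(1)\Big(\frac{\zeta'}{\zeta}\Big)'(1+y)
+2\Big(\tilde\phi(1)\Big(\log\frac T{2\pi}+2\gamma_0\Big)+\tilde\phi'(1)\Big)
\frac{\zeta'}{\zeta}(1+y)\\
&\qquad-2\tilde\phi(1-y)\Big(\frac T{2\pi}\Big)^{-y}\zeta(1-y)^2 .
\end{align*}
The purpose of this note is to give a short proof of their theorem, in the
following form.

\begin{thm}\label{main}
\textup{(i)} Formula~\eqref{conj} is true for $k=1$, and for $k=2$ whenever
$\supp\hat f\subset(-\frac12,\frac12)$.

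\textup{(ii)} Writing $y=2\pi ix/L$, we have
\begin{equation}\label{refined}
\mathcal N_1(T)=\frac TL\int_\R f(x)\big(\psi(T)+\mathcal G(y,T)\big)dx
+\mathcal R(T)+O(L),
\end{equation}
where
\[
\mathcal R(T):=\frac{4\pi}L\sum_\rho\int_\R f(x)\,\tilde\phi(\rho-y)
\zeta(\rho-y)^2\Big(\frac T{2\pi}\Big)^{\rho-y}dx .
\]
If $\supp\hat f\subset(-1,1)$, then $\mathcal R(T)\ll1$. For every $f$ we have
$\mathcal R(T)\ll\min(T^{\Theta},Te^{-c\sqrt L})$, where
$\Theta:=\sup_\rho\Re\rho$ and $c>0$ is absolute.

\textup{(iii)} The bound $\mathcal R(T)\ll T^{1/2+\eps}$ holds for all $f$,
$\phi$ and $\eps>0$ if and only if RH is true.
\end{thm}

This differs from the statement in~\cite{BF} at one point. There,
\eqref{refined} is asserted unconditionally with $O(T^{1/2+\eps})$ in place of
$\mathcal R(T)+O(L)$. However, the contour shift in~\cite[\S2.1]{BF} crosses the
poles of $\zeta'/\zeta$ at the non-trivial zeros, and their residues are left
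out. We recover the assertion of~\cite{BF} when $\supp\hat f\subset(-1,1)$, and
for all $f$ under RH. We do not prove it unconditionally for all $f$, since
by~(iii) it is equivalent to RH. Formula~\eqref{conj} is not affected.

As in~\cite{BF}, the explicit formula reduces the theorem to the study of
\[
I_k(r):=\int_\R r^{-\frac12-it}|\zeta(\tfrac12+it)|^{2k}\phi\Big(\frac tT\Big)dt,
\qquad r=1,2,\dots
\]
The simplification lies in the statements and proofs of the next two
propositions.

\begin{prop}\label{second}
Let $D(u):=\sum_{m\geq1}d(m)\phi(2\pi mu)$, where $d$ is the divisor function,
and fix $\vartheta>0$. Uniformly for $r\leq T^\vartheta$ we have
\[
I_1(r)=2\pi D(r/T)+O(L/r).
\]
\end{prop}

The corresponding result in~\cite{BF} is obtained from an approximate functional
equation with shifts, by evaluating and recombining diagonal and off-diagonal
terms. We use the exact functional equation and stationary phase instead, so
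the transition range $r\asymp T$ needs no special care. This device is
classical: see~\cite[\S7.4]{Tit} for $r=1$, and~\cite{Gon}. Khan~\cite{Khan}
also approaches the twisted second moment through the functional equation.

Define $w_1(\tau):=1-\tau$ and $w_2(\tau):=2-4\tau+2\tau^3$ for
$0\leq\tau\leq1$, and $w_k(\tau):=0$ for $\tau>1$.

\begin{prop}\label{fourth}
Fix $0<\vartheta<\frac12$. For $r\leq T^\vartheta$ we can write
$I_2(r)=M(r)+E(r)$, where $M(r)\ll d(r)TL^4/r$, where
\[
M(p)=\frac{c_2TL^4}{p}\Big(\tilde\phi(1)\,w_2\Big(\frac{\log p}L\Big)
+O\Big(\frac1L+\frac1p\Big)\Big)
\]
for primes $p$, and where $\sum_{r\leq T^\vartheta}|E(r)|\ll T$.
\end{prop}

At this point Bettin and Fazzari first extend Watt's bound~\cite{Watt} for sums
of Kloosterman fractions, using~\cite[Theorem~12]{DI}. They then rerun the
quadratic divisor problem and the shifted twisted fourth moment of Bettin, Bui,
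Li and Radziwi\l\l~\cite{BBLR}. Finally they take the limit of six singular main
terms by computer. None of these steps is needed here.

We keep from~\cite{BCR,BBLR} the idea of following Poisson summation by Watt's
bound, and add two observations. First, \eqref{conj} allows a relative error
$1/L$. All smooth cut-offs in the main term may therefore be made sharp, and
$w_2$ comes out as the integral of a polynomial. (Goldston and Gonek~\cite{GG}
treat off-diagonal terms in a similar spirit.) Second, one change of variables
separates the variables in the error term. It also shows that Watt's original
hypotheses are automatically satisfied, except in a very short range where
Weil's bound is enough.

Watt's bound, which~\cite{BF} also quotes without proof, remains the one deep
input beyond Weil's bound. It is stated in Lemma~\ref{watt}. It plays no role
for $k=1$, or for $k=2$ with $\supp\hat f\subset(-\frac2{11},\frac2{11})$.

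Section~\ref{S2} derives parts (i) and (ii) of Theorem~\ref{main} from the two
propositions, which are proved in Sections~\ref{S3} and~\ref{S4}. Part~(iii) is
proved in the Appendix. Implied constants may depend on $f,\phi,\vartheta,\eps$
and on $K$, which denotes an arbitrarily large constant. A quantity is
\emph{negligible} if it is $O(T^{-K})$ for every $K$.

\section{The weighted one-level density}\label{S2}

Let $\supp\hat f\subset[-\sigma,\sigma]$. Integration by parts gives, for complex
$z$,
\begin{equation}\label{PW}
f(z)\ll e^{2\pi\sigma|\Im z|}(1+|z|)^{-K}.
\end{equation}
With $\Omega(t):=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$, the
explicit formula~\cite[Lemma~2.1]{HR} reads
\begin{align*}
N_f(t)&=\frac1L\int_\R f(x)\,\Omega\Big(t+\frac{2\pi x}L\Big)dx
+\sum_\pm f\Big(\frac L{2\pi}\Big(\pm\frac i2-t\Big)\Big)\\
&\qquad-\frac2L\Re\sum_{r}\frac{\Lambda(r)}{r^{1/2+it}}\hat f\Big(\frac{\log r}L\Big).
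\end{align*}
For $t\asymp T$ the second term is negligible by~\eqref{PW}, and Stirling's
formula gives $\Omega(t+v)=\log\frac t{2\pi}+O((1+v^2)/T)$ for all real $v$. We
also recall from~\cite{Ing} that, for $k=1,2$,
\begin{equation}\label{ingham}
\int_0^T|\zeta(\tfrac12+it)|^{2k}dt=c_kTL^{k^2}+O(TL^{k^2-1}).
\end{equation}
Hence
\begin{equation}\label{start}
\begin{split}
\mathcal N_k(T)&=\frac{\hat f(0)}L\int_\R\log\frac t{2\pi}\,
|\zeta(\tfrac12+it)|^{2k}\phi\Big(\frac tT\Big)dt\\
&\qquad-\frac2L\Re\sum_r\Lambda(r)\hat f\Big(\frac{\log r}L\Big)I_k(r)+O(L^{k^2}).
\end{split}
\end{equation}
By~\eqref{ingham}, the first term is
$c_kTL^{k^2}(\tilde\phi(1)\hat f(0)+O(1/L))$. Repeated integration by parts
gives, with $b=2\pi x$,
\begin{align*}
\int_0^1w_1(\tau)\cos(b\tau)\,d\tau&=\frac{1-\cos b}{b^2},\\
\int_0^1w_2(\tau)\cos(b\tau)\,d\tau&=\frac{4+2\cos b}{b^2}-\frac{12\sin b}{b^3}
+\frac{12(1-\cos b)}{b^4}.
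\end{align*}
In both cases the result is $\frac12(1-W_U^k(x))$, so that
$\int fW_U^k=\hat f(0)-2\int_0^1\hat fw_k$. Thus~\eqref{conj} will follow from
\begin{equation}\label{goal}
\sum_r\Lambda(r)\hat f\Big(\frac{\log r}L\Big)I_k(r)
=c_k\tilde\phi(1)TL^{k^2+1}\int_0^1\hat f(\tau)w_k(\tau)\,d\tau+O(TL^{k^2}).
\end{equation}
We shall use Mertens' estimate in the form
\begin{equation}\label{mertens}
\sum_r\frac{\Lambda(r)}r\,(\hat fw_k)\Big(\frac{\log r}L\Big)
=L\int_0^1\hat f(\tau)w_k(\tau)\,d\tau+O(1),
\end{equation}
which remains true if $r$ is restricted to the primes.

\subsection{The case $k=1$}
The function $D$ vanishes for large $u$, and for $\Re s>1$ its Mellin transform
is
\[
\tilde D(s)=(2\pi)^{-s}\tilde\phi(s)\zeta(s)^2 .
\]
The right-hand side is holomorphic for $s\neq1$ and decays rapidly in vertical
strips. Mellin inversion and a shift to the left give
\begin{equation}\label{Dasymp}
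2\pi D(u)=\frac1u\Big(\tilde\phi(1)\Big(\log\frac1{2\pi u}+2\gamma_0\Big)
+\tilde\phi'(1)\Big)+O(u^K).
\end{equation}
By Proposition~\ref{second} we therefore have
$I_1(r)=\frac Tr\big(\tilde\phi(1)Lw_1(\frac{\log r}L)+O(1)\big)$ for all
$r\leq T^\sigma$. With~\eqref{mertens}, this proves~\eqref{goal} for $k=1$.

We turn to part (ii). Proposition~\ref{second} with $r=1$ and~\eqref{Dasymp}
give
\[
I_1(1)=\int_\R\Big(\log\frac t{2\pi}+2\gamma_0\Big)\phi\Big(\frac tT\Big)dt+O(L).
\]
Applying this to both $\phi(u)$ and $\phi(u)\log u$, we find that the first term
of~\eqref{start} is $\frac TL\hat f(0)\psi(T)+O(L)$. In the second term we
replace $I_1(r)$ by $2\pi D(r/T)$, at a total cost of $O(L)$, and we write
$\hat f(\frac{\log r}L)=\int f(x)r^{-y}dx$ with $y=2\pi ix/L$. For $x\neq0$,
\begin{align*}
-\sum_r\frac{\Lambda(r)}{r^{y}}D\Big(\frac rT\Big)
&=\frac1{2\pi i}\int_{(2)}\tilde D(s)T^s\frac{\zeta'}\zeta(s+y)\,ds\\
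&=\frac T{4\pi}\mathcal G(y,T)+\sum_\rho\tilde D(\rho-y)T^{\rho-y}
+O\big(\log(2+|x|)\big).
\end{align*}
Here we moved the contour to $\Re s=-\frac12$. The first term is the sum of the
residues at $s=1$ and $s=1-y$, and the second comes from the poles $s=\rho-y$.
Integrating against $f$, we obtain
\begin{equation}\label{primesum}
-\frac{4\pi}L\sum_r\Lambda(r)\hat f\Big(\frac{\log r}L\Big)D\Big(\frac rT\Big)
=\frac TL\int_\R f(x)\mathcal G(y,T)\,dx+\mathcal R(T)+O(1),
\end{equation}
and~\eqref{refined} follows.

It remains to bound $\mathcal R(T)$. The classical zero-free region gives
$|\rho-y-1|\geq1-\Re\rho\gg1/\log|\rho|$, so
\[
\tilde D(\rho-y)\ll(\log|\rho|)^2(1+|\rho-y|)^{-4}\ll(1+|x|)^4|\rho|^{-3}.
\]
This justifies the interchange of sum and integral above, and shows that
$\mathcal R(T)\ll\sum_\rho T^{\Re\rho}|\rho|^{-3}\ll T^\Theta$. Splitting the
sum at $|\rho|=e^{\sqrt L}$ gives the bound $Te^{-c\sqrt L}$.

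If $\sigma<1$, we first move each $x$-integral to the line $\Im x=-KL/2\pi$.
This replaces $y$ by $y+K$ and crosses no pole. By~\eqref{PW}, the same
estimation now gives $\mathcal R(T)\ll T^{1-(1-\sigma)K}\ll1$. This proves
part~(ii).

\subsection{The case $k=2$}
Here we may take $\sigma<\frac12$, and we apply Proposition~\ref{fourth} with
$\vartheta=\sigma$. The terms $E(r)$ contribute $O(TL)$ to the left-hand side
of~\eqref{goal}. The terms $M(p^j)$ with $j\geq2$ contribute $O(TL^4)$, and so
do the error terms in $M(p)$. What is left is evaluated by~\eqref{mertens}.
This proves~\eqref{goal} for $k=2$ and completes the proof of part~(i).

\section{The twisted second moment}\label{S3}

We now prove Proposition~\ref{second}. Let $s=\frac12+it$ with $t\asymp T$. The
functional equation $\zeta(1-s)=\chi(1-s)\zeta(s)$ gives
$|\zeta(s)|^2=\chi(1-s)\zeta(s)^2$. By Stirling's formula,
\[
\chi(\tfrac12-it)=e^{-\pi i/4}\Big(\frac t{2\pi e}\Big)^{it}\eta(t),\qquad
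\eta(t)=1+O(1/t),\quad\eta^{(j)}(t)\ll_jt^{-j}.
\]
Put $Y:=T^{2\vartheta+6}$. Then
\[
\sum_m\frac{d(m)}{m^s}e^{-m/Y}
=\frac1{2\pi i}\int_{(1)}\zeta(s+w)^2\Gamma(w)Y^wdw=\zeta(s)^2+O(T^2Y^{-1/2}),
\]
as one sees by moving to $\Re w=-\frac12$; the residue at $w=1-s$ is
exponentially small. Therefore
\begin{equation}\label{I1}
I_1(r)=\sum_md(m)e^{-m/Y}J(mr)+O(T^{-\vartheta}),
\end{equation}
where $J(n):=\int\chi(\frac12-it)n^{-1/2-it}\phi(t/T)\,dt$. With
$u_0:=2\pi n/T$ and $\theta(u):=u\log(u/u_0)-u$, the substitution $t=Tu$ gives
\[
J(n)=\frac{Te^{-\pi i/4}}{\sqrt n}\int_0^\infty\eta(Tu)\phi(u)e^{iT\theta(u)}du .
\]

Fix a compact interval in $\R_{>0}$ whose interior contains $\supp\phi$. We have
$\theta'(u)=\log(u/u_0)$ and $\theta''(u)=1/u$. If $u_0$ lies outside the
interval, repeated integration by parts shows that $J(n)$ is negligible,
uniformly in $n$. The total contribution of these terms to~\eqref{I1} is then
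negligible too.

If $u_0$ lies in the interval, the stationary phase
formula~\cite[Theorem~7.7.5]{Hor} evaluates the last integral as
\[
\Big(\frac{2\pi}{T\theta''(u_0)}\Big)^{1/2}e^{iT\theta(u_0)+\pi i/4}
\eta(Tu_0)\phi(u_0)+O(T^{-3/2}).
\]
Since $T\theta(u_0)=-2\pi n$ and $n$ is an integer, this means that
\[
J(n)=2\pi\phi(2\pi n/T)+O(1/T).
\]
The corresponding terms of~\eqref{I1} have $m\ll T/r$, and so
$e^{-m/Y}=1+O(1/T)$. Their sum is
$2\pi D(r/T)+O\big(T^{-1}\sum_{m\ll T/r}d(m)\big)$, and the error is $O(L/r)$.
\qed

\section{The twisted fourth moment}\label{S4}

In this section we prove Proposition~\ref{fourth}. Fix a small $\eps>0$. We call
a function of positive variables \emph{tame} if it and each of its derivatives
with respect to the logarithms of the variables are bounded, uniformly in $T$
and in all other parameters. Products of tame functions are tame, and tameness
is preserved when the variables are replaced by constant multiples of monomials.

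Fix a smooth $\omega:\R_{>0}\to[0,1]$ with $\omega(z)+\omega(1/z)=1$ and
$\omega(z)=0$ for $z\geq2$. Pairing complementary divisors gives the familiar
identity
\begin{equation}\label{hyperbola}
d(m)=2\sum_{u\mid m}\omega(u^2/m).
\end{equation}

\subsection{Poisson summation}
For $t\asymp T$, the standard approximate functional equation
(\cite[Theorem~5.3]{IK}, or~\cite[Proposition~2.1]{HY} with zero shifts) states
that
\[
|\zeta(\tfrac12+it)|^4=2\sum_{m,n}\frac{d(m)d(n)}{\sqrt{mn}}
\Big(\frac nm\Big)^{it}V_t(mn)+O(T^{-K}),
\]
where
\[
V_t(z):=\frac1{2\pi i}\int_{(1)}
\frac{\Gamma(\frac14+\frac{w+it}2)^2\,\Gamma(\frac14+\frac{w-it}2)^2}
{|\Gamma(\frac14+\frac{it}2)|^4}\,\frac{e^{w^2}}{(\pi^2z)^w}\,\frac{dw}w .
\]
Moving to $\Re w=K$ or $\Re w=-\frac14$ and using Stirling's formula, one sees
that $V_t(z)$ is tame in $(z,t)$, that $V_t(z)\ll(T^2/z)^K$, and that
$V_t(z)=1+O((z/T^2)^{1/4})$. At negligible cost we may thus replace
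$V_t(z)\phi(t/T)$ by the tame function
\[
V(z,t):=V_t(z)\,\omega(2z/T^{2+2\eps})\,\phi(t/T),
\]
which vanishes for $z\geq T^{2+2\eps}$ and satisfies
\begin{equation}\label{Vint}
\int_\R V(z,t)\,dt=\tilde\phi(1)T\,\mathbf 1_{z\leq T^2}
+O\big(T\min(z/T^2,T^2/z)^{1/4}\big).
\end{equation}

Put $x=rm$ and $x+j=n$, and open both divisor functions
by~\eqref{hyperbola}. Up to a negligible error, $I_2(r)$ equals
\begin{equation}\label{opened}
8\sum_{u,v\geq1}\ \sum_{\substack{x,\,x+j\geq1\\ru\mid x,\ v\mid x+j}}
\frac{\omega(\frac{ru^2}x)\,\omega(\frac{v^2}{x+j})}{\sqrt{x(x+j)}}
\int_\R\Big(1+\frac jx\Big)^{it}V\Big(\frac{x(x+j)}r,t\Big)dt .
\end{equation}
We compare the summand with
\[
F(x,j):=\frac1x\int_\R U(x,t)e^{itj/x}dt,\qquad
U(x,t):=\omega\Big(\frac{ru^2}x\Big)\omega\Big(\frac{v^2}x\Big)
V\Big(\frac{x^2}r,t\Big).
\]
The weight $U$ is tame, and it is supported on
\begin{equation}\label{support}
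ru^2\leq2x,\qquad v^2\leq2x,\qquad x\leq T^{1+\eps}\sqrt r,\qquad t\asymp T .
\end{equation}
Integration by parts in $t$ shows that the terms with $|j|>xT^{\eps-1}$ have a
negligible sum, both in~\eqref{opened} and with $F(x,j)$ as the summand. For
$0<|j|\leq xT^{\eps-1}$ the two summands differ by $O(T^{2\eps}/x)$, by Taylor's
theorem, and for $j=0$ they agree. Both vanish unless $x\ll T^{1+\eps}\sqrt r$,
and $x$ is a multiple of $r$. By the divisor bound, we may therefore replace the
summand by $F(x,j)$, and let $j$ run over $\Z$, with total error $O(T^{5\eps})$.

Write $g:=(ru,v)$ and $q:=ruv/g$. The conditions $ru\mid x$ and $v\mid x+j$ say
that $j=gh$ with $h\in\Z$, and that $x$ lies in the class modulo $q$ given by
\[
\frac xq\equiv-h\,\frac{\overline{ru/g}}{v/g}\pmod1 .
\]
As usual, the bar denotes the inverse modulo the denominator. We leave the terms
$h=0$ as they are. For $h\neq0$ we apply Poisson summation in $x$ and separate
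the zero frequency. This gives
\begin{equation}\label{split}
I_2(r)=M_0(r)+M_1(r)+E_1(r)+O(T^{5\eps}),
\end{equation}
where
\begin{align*}
M_0(r)&:=\frac2r\sum_m\frac{d(m)d(rm)}m\int_\R V(rm^2,t)\,dt,\\
M_1(r)&:=8\sum_{u,v}\frac1q\int_0^\infty\sum_{h\neq0}F(x,gh)\,dx,\\
E_1(r)&:=8\sum_{u,v}\sum_{h,l\neq0}e\Big(-hl\,\frac{\overline{ru/g}}{v/g}\Big)
\frac1q\int_0^\infty F(x,gh)\,e\Big(-\frac{lx}q\Big)dx .
\end{align*}
By~\eqref{support}, only $u,v\leq T$ occur. We take $M:=M_0+M_1$.

\subsection{The main terms}
Let $p=T^\tau$ be a prime, with $\tau\leq\vartheta$. We have
$d(rm)\leq d(r)d(m)$, and $d(pm)=2d(m)$ unless $p\mid m$. Ramanujan's estimate
$\sum_{m\leq Y}d(m)^2=\pi^{-2}Y\log^3Y+O(Y\log^22Y)$ and~\eqref{Vint} then give
$M_0(r)\ll d(r)TL^4/r$ and
\begin{equation}\label{M0}
\begin{split}
M_0(p)&=\frac{4\tilde\phi(1)T}p\sum_{m\leq T/\sqrt p}\frac{d(m)^2}m
+O\Big(\frac{TL^3}p+\frac{TL^4}{p^2}\Big)\\
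&=\frac{c_2TL^4}p\Big(2\tilde\phi(1)\Big(1-\frac\tau2\Big)^4
+O\Big(\frac1L+\frac1p\Big)\Big).
\end{split}
\end{equation}

Next we consider $M_1$. For $x\leq gT$, two integrations by parts give
$\sum_{h\neq0}F(x,gh)\ll\frac Tx(\frac x{gT})^2$. For $x>gT$ we use Poisson
summation in the form
\[
\sum_{h\in\Z}F(x,gh)=\frac{2\pi}g\sum_{n\geq1}U\Big(x,\frac{2\pi nx}g\Big).
\]
The right-hand side vanishes unless $x\ll gT$, and in that case it is $O(T/x)$.
Hence
\[
\int_0^\infty\sum_{h\neq0}F(x,gh)\,dx=-\int_{gT}^\infty F(x,0)\,dx+O(T).
\]
In $F(x,0)$ we replace each factor $\omega(z)$ by $\mathbf 1_{z\leq1}$ and
apply~\eqref{Vint}. This changes the last integral by $O(T)$. Since
\[
\sum_{u,v\leq T}\frac1q=\sum_{u\leq T}\frac1{ru}\sum_{v\leq T}\frac{(ru,v)}v
\ll L\sum_{u\leq T}\frac{d(ru)}{ru}\ll\frac{d(r)L^3}r,
\]
we arrive at
\begin{equation}\label{M1sharp}
M_1(r)=-8\tilde\phi(1)T\int_T^{T\sqrt r}
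\bigg(\sum_{\substack{u\leq\sqrt{x/r},\ v\leq\sqrt x\\g\leq x/T}}\frac1q\bigg)
\frac{dx}x+O\Big(\frac{d(r)TL^3}r\Big).
\end{equation}
In particular $M_1(r)\ll d(r)TL^4/r$.

Now let $r=p$. As $g\leq x/T\leq\sqrt p$, we have $p\nmid v$. So $u=ga$ and
$v=gb$ with $(a,b)=1$ and $p\nmid gb$, and $q=pgab$. Dropping the condition
$p\nmid gb$ changes the inner sum in~\eqref{M1sharp} by $O(L^3/p^2)$. M\"obius
inversion gives
\[
\sum_{\substack{a\leq A,\ b\leq B\\(a,b)=1}}\frac1{ab}
=\frac6{\pi^2}\log A\log B+O(L)\qquad(1\leq A,B\leq T).
\]
We use this with $A=\sqrt{x/p}/g$ and $B=\sqrt x/g$, noting that
$B\geq A\geq T^{1/2}p^{-3/4}\geq1$. Writing $x=T^{1+\xi}$ and $g=T^\eta$, we
find that, up to $O(L^2/p+L^3/p^2)$, the inner sum is
\[
\frac{6L^3}{\pi^2p}\int_0^\xi\Big(\frac{1-\tau+\xi}2-\eta\Big)
\Big(\frac{1+\xi}2-\eta\Big)d\eta=\frac{c_2L^3}p\big(3(1-\tau)\xi+\xi^3\big).
\]
Integration over $0\leq\xi\leq\tau/2$ yields
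\begin{equation}\label{M1}
M_1(p)=\frac{c_2TL^4}p\Big(-\tilde\phi(1)\Big(3\tau^2-3\tau^3+\frac{\tau^4}8\Big)
+O\Big(\frac1L+\frac1p\Big)\Big).
\end{equation}
The formula for $M(p)$ follows from~\eqref{M0} and~\eqref{M1}, because
\[
2\Big(1-\frac\tau2\Big)^4-\Big(3\tau^2-3\tau^3+\frac{\tau^4}8\Big)
=2-4\tau+2\tau^3=w_2(\tau).
\]

\subsection{The non-zero frequencies}
We quote two estimates. The first is the usual consequence of Weil's bound: for
any integer $n$ and any interval $\mathcal I$,
\begin{equation}\label{weil}
\sum_{a\in\mathcal I,\ (a,b)=1}e(n\bar a/b)
\ll b^{1/2+\eps}(n,b)^{1/2}(1+|\mathcal I|/b).
\end{equation}
The second is Watt's bound~\cite[Proposition~4.1]{Watt}, in the form given
in~\cite[Proposition~3]{BCR} with $S=1$.

\begin{lemma}[Watt]\label{watt}
Let $H,C,R,A,B\geq1$ and $0<\delta\leq1$, and put $X:=(RAB/HC)^{1/2}$. Suppose
that
\begin{equation}\label{hyp}
X\geq(RAB)^\eps,\qquad R^2\geq\max\Big(H^2C,\ \frac BA(RAB)^\eps\Big).
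\end{equation}
Let $\alpha$ and $\beta$ be smooth, supported on $[\frac12,H]$ and $[\frac12,C]$
respectively, with $\alpha^{(j)}(z),\beta^{(j)}(z)\ll_j(\delta z)^{-j}$ for
$j\geq0$. For $R/2\leq n\leq R$, let $|\nu_n|\leq1$ and let $\Phi_n$ be tame and
supported on $[A/2,A]\times[B/2,B]$. Then
\begin{equation}\label{Sigma}
\Sigma:=\sum_{\substack{h,l,n,a,b\\(na,b)=1}}\alpha(h)\beta(l)\nu_n\Phi_n(a,b)\,
e\Big(\pm\frac{hl\,\overline{na}}b\Big)
\end{equation}
satisfies
\[
\frac{\Sigma}{HC}\ll\frac{(HCRAB)^{20\eps}}{\delta^{7/2}}R(A+X)
\Big(1+\frac{HC}R\Big)^{\frac12}\Big(1+\frac B{AR}\Big)^{\frac12}
\Big(1+\frac{H^2CBX^2}{AR^4}\Big)^{\frac14}.
\]
\end{lemma}

Write $\sum_{r\leq T^\vartheta}|E_1(r)|=\sum_r\kappa_rE_1(r)$, where
$|\kappa_r|\leq1$ and $\kappa_r=0$ for $r>T^\vartheta$. Put $g_1:=(r,v)$ and
$g_2:=g/g_1$. Then
\[
r=g_1n,\qquad u=g_2a,\qquad v=gb,\qquad q=gnab,
\]
and the new variables are subject only to $(n,g_2)=1$ and $(na,b)=1$. The
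exponential in $E_1$ becomes $e(-hl\,\overline{na}/b)$. We fix $g_1,g_2\leq T$
and set $\nu_n:=\kappa_{g_1n}\mathbf 1_{(n,g_2)=1}$.

The substitution $x=q\lambda$, $t=2\pi x\mu/g$ gives
\begin{equation}\label{separate}
\frac1q\int F(x,gh)\,e\Big(-\frac{lx}q\Big)dx
=\frac{2\pi}g\iint U(gnab\lambda,2\pi nab\lambda\mu)\,e(h\mu-l\lambda)\,d\lambda\,d\mu ,
\end{equation}
in which $h$ and $l$ are separated from $n,a,b$. The weight on the right,
including its dependence on $u$ and $v$, is tame in $(a,b,\lambda,\mu)$.
By~\eqref{support}, on its support we have
\begin{gather*}
a\leq2b\lambda,\qquad b\leq2na\lambda,\qquad nab\lambda\mu\asymp T,\\
\mu^{-1}\ll T^\eps\sqrt n,\qquad a^2\ll T^{1+\eps},\qquad b^2\ll T^{1+\eps}\sqrt n .
\end{gather*}
Multiplying the first two inequalities gives also $\lambda^{-1}\leq2\sqrt n$.

We split $n$ into dyadic ranges and insert smooth partitions of unity in
$a,b,\lambda,\mu$. All five variables lie between fixed powers of $T$. So there
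are $O(L^5)$ pieces, on each of which
\[
n\in(R/2,R],\quad a\in[A/2,A],\quad b\in[B/2,B],\quad
\lambda\asymp T^\eps/C,\quad\mu\asymp T^\eps/H .
\]
For a non-zero piece we have $R,A,B\geq1$ and $R\ll T^\vartheta$, and the
inequalities above become
\begin{equation}\label{sizes}
\begin{gathered}
X^2=\frac{RAB}{HC}\asymp T^{1-2\eps},\qquad H\ll T^{2\eps}\sqrt R,\qquad
C\ll T^\eps\sqrt R,\\
\frac AB\ll\frac{T^\eps}C,\qquad\frac BA\ll\frac{RT^\eps}C,\qquad
A^2\ll T^{1+\eps},\qquad B^2\ll T^{1+\eps}\sqrt R .
\end{gathered}
\end{equation}

Integration by parts in $\mu$ and $\lambda$ shows that the terms with $|h|>H/2$
or $|l|>C/2$ are negligible, even when summed in absolute value. We may
therefore assume $H,C\geq2$. We may also insert a tame cut-off in $|h|$, equal
to $1$ on $[1,H/2]$ and supported on $[\frac12,H]$, and likewise for $|l|$
with $C$ in place of $H$. Now separate the signs of $h$ and $l$, and take the
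integrals in~\eqref{separate} outside the sums. Up to a negligible error, the
piece is
\begin{equation}\label{piece}
\ll\frac{T^{2\eps}}{g_1g_2}\sup\frac{|\Sigma|}{HC},
\end{equation}
where the supremum is over $\lambda$, $\mu$ and the signs, and $\Sigma$ has the
form~\eqref{Sigma}. The functions $\alpha$ and $\beta$ are the cut-offs
multiplied by $e(\pm h\mu)$ and $e(\pm l\lambda)$, so we can take
$\delta=T^{-\eps}$.

If $R\geq T^{12\eps}$, then~\eqref{hyp} holds for large $T$. Indeed,
\eqref{sizes} gives $RAB\leq T^2$, $H^2C\ll T^{5\eps}R^{3/2}$ and
$B/A\ll RT^\eps$. Lemma~\ref{watt} and~\eqref{sizes} then yield
\[
\frac\Sigma{HC}\ll T^{O(\eps)}RT^{1/2}\Big(1+\frac T{R^2}\Big)^{1/4}
\ll T^{3/4+O(\eps)}R^{1/2},
\]
since $R\ll T^{1/2}$.

If $R<T^{12\eps}$, we apply~\eqref{weil} and partial summation to the sum over
$a$. As $A\ll T^\eps B$ and $\sum_{b\leq B}(hl,b)^{1/2}\leq Bd(hl)$, we get
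\begin{equation}\label{weilonly}
\frac\Sigma{HC}\ll T^{O(\eps)}RB^{3/2}\ll T^{3/4+O(\eps)}R^{11/8},
\end{equation}
which in this range is $O(T^{3/4+O(\eps)})$.

Summing~\eqref{piece} over the pieces and over $g_1,g_2$, we conclude that
\[
\sum_{r\leq T^\vartheta}|E_1(r)|\ll T^{\frac34+\frac\vartheta2+O(\eps)}.
\]
Since $\vartheta<\frac12$, this is $O(T)$ when $\eps$ is small enough. In view
of~\eqref{split}, Proposition~\ref{fourth} is proved. \qed

\medskip
The bound~\eqref{weilonly} is valid for every $R$. For $\vartheta<\frac2{11}$ it
suffices on its own, as claimed in the introduction.

\appendix
\section{}

We prove Theorem~\ref{main}(iii). Under RH, part (ii) gives
$\mathcal R(T)\ll T^{1/2}$. Conversely, suppose that
$\mathcal R(T)\ll T^{1/2+\eps}$ for all $f$, $\phi$ and $\eps>0$.

Choose $\phi\neq0$ with $\tilde\phi(1)=\tilde\phi'(1)=0$. By~\eqref{Dasymp} we
have $D(u)\ll u^K$, so $\tilde D(s)=\int_0^\infty D(u)u^{s-1}du$ for all $s$.
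This function is entire and not identically zero. Moreover
\[
T\mathcal G(y,T)=-4\pi\tilde D(1-y)T^{1-y}=-4\pi\int_0^\infty u^{-y}D(u/T)\,du,
\]
and so~\eqref{primesum} and our assumption give
\begin{equation}\label{pnt}
\sum_r\Lambda(r)\hat f\Big(\frac{\log r}L\Big)D\Big(\frac rT\Big)
-\int_0^\infty\hat f\Big(\frac{\log u}L\Big)D\Big(\frac uT\Big)du\ll T^{1/2+\eps}.
\end{equation}

Fix $j\geq0$ and choose $f$ with $\hat f(\tau)=(\tau-1)^j$ on
$[\frac12,\frac32]$. The factor $D(u/T)$ is $O((u/T)^K)$ for $u\leq T^{1/2}$ and
vanishes for $u\geq T^{3/2}$. At negligible cost we may thus replace
$\hat f(\frac{\log u}L)$ by $L^{-j}\log^j(u/T)$ in both terms of~\eqref{pnt}.
Hence, for every $\eps>0$,
\[
S_j(T):=\sum_r\Lambda(r)D\Big(\frac rT\Big)\log^j\frac rT
=\tilde D^{(j)}(1)\,T+O_j(T^{1/2+\eps}).
\]
The function $S_j$ is continuous on $\R_{>0}$ and vanishes for small $T$. For
$\Re s>1$,
\[
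\int_0^\infty\Big(S_j(T)-\tilde D^{(j)}(1)\,T\,\mathbf 1_{T\geq1}\Big)\frac{dT}{T^{s+1}}
=-\frac{\zeta'}\zeta(s)\tilde D^{(j)}(s)-\frac{\tilde D^{(j)}(1)}{s-1},
\]
and the left-hand side is holomorphic for $\Re s>\frac12$. A zero $\rho$ of
$\zeta$ with $\Re\rho>\frac12$ would therefore satisfy $\tilde D^{(j)}(\rho)=0$
for every $j\geq0$. This is impossible, since $\tilde D$ is entire and not
identically zero. Hence RH holds. \qed

\end{document}
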